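# Sharp adaptive estimation over arbitrary collections of parameter spaces

Claude

*Autonomous unpublished manuscript*

The exact cost of adaptation in the white noise model is studied. For a linear functional and a collection of convex parameter spaces, the between-class modulus of continuity is shown to give the optimal adaptive risk together with its constant. For collections that need not be convex, nested or finite, and for loss measured in any norm, the same role is played by a modulus defined through the relative entropy of Gaussian mixtures. Up to a factor arbitrarily close to one, this modulus is the only constraint linking spaces whose target risks are of different orders. An estimator attaining the bound is constructed. As an application, the sharp adaptive constant for anisotropic Hölder classes is found.

**1. Introduction.** A basic aim of nonparametric theory is to know how much accuracy is lost when the parameter space is not known in advance. We consider this question in the white noise model
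$$dY(x)=f(x)\,dx+n^{-1/2}\,dW(x),\qquad x\in[-\tfrac12,\tfrac12]^d. \tag{1}$$
For an estimator $\hat T$ of $Tf$ write $\rho(\hat T,\mathcal F)=\sup_{f\in\mathcal F}(E_f|\hat T-Tf|^2)^{1/2}$, and let $\rho_n(\mathcal F)=\inf_{\hat T}\rho(\hat T,\mathcal F)$.

Two lines of work have addressed the question for linear functionals. The first is geometric. Donoho and Liu [8] and Donoho [7] showed that over a convex space $\rho_n(\mathcal F)$ is governed by a modulus of continuity. Lepski [14] discovered that minimax rates cannot always be attained over several spaces at once; see also [2, 4]. Cai and Low [6] showed that the between-class modulus
$$\omega_+(\varepsilon,\mathcal F,\mathcal G)=\sup\{|Tg-Tf|:\|g-f\|_2\le\varepsilon,\ f\in\mathcal F,\ g\in\mathcal G\} \tag{2}$$
gives the order of the loss. They treat two convex spaces, finite nested collections and, under regularity conditions, certain nonnested or infinite collections. Their bounds hold up to unspecified constants.

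The second line seeks exact constants. These were found by Lepski and Spokoiny [15] for Hölder classes, by Tsybakov [18] for Sobolev classes, and by Klemelä and Tsybakov [11] for a wider family of smoothness scales. These results rely on symmetry and on the behavior of the classes under rescaling.

The present paper gives exact constants in the generality of the geometric theory. Let $\{\mathcal F_\lambda\}$ be a collection of spaces, and let $r=(r_\lambda)$ be target risks with $\inf r_\lambda>0$. The smallest multiple of these targets that a single estimator can meet is
$$A_n(r)=\inf_{\hat T}\sup_\lambda\frac{\rho(\hat T,\mathcal F_\lambda)}{r_\lambda}. \tag{3}$$
Knowing $A_n(r)$ for every $r$ amounts to knowing all possible tradeoffs between the spaces. For convex spaces and a linear functional we show that $A_n(r)$ is equal, to first order, to
$$B_n(r)=\sup_{r_\mu\le r_\lambda}\frac1{r_\lambda}\,\omega_+\bigg(2\sqrt{\frac{\ln(r_\lambda/r_\mu)}n},\mathcal F_\mu,\mathcal F_\lambda\bigg). \tag{4}$$
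The remainder is bounded explicitly. For nested spaces it vanishes whenever the targets are uniformly of larger order than the minimax risks.

This is a consequence of a general theorem, in which the spaces need not be convex, there may be any number of them, and $T$ may be nonlinear and take values in a Banach space. There $A_n(r)$ is, up to a factor arbitrarily close to one, the larger of two terms. The first involves only spaces with comparable targets, and reduces to ordinary minimax risks when the targets are well separated. The second has the form (4), with $\omega_+$ replaced by an entropy modulus.

Section 2 proves the general theorem and Section 3 treats convex spaces. Section 4 gives examples. The main one is the sharp constant for pointwise adaptation over anisotropic Hölder classes, which is in general larger than the constant obtained by perturbing the zero function.

**2. Adaptation over an arbitrary collection.** Let $T$ take values in a separable Banach space $\mathbb B$ with norm $|\cdot|$. The only structural assumption is that every parameter space $\mathcal F$ is nonempty and satisfies
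$$af\in\mathcal F\quad\text{and}\quad T(af)=aTf\qquad\text{for } f\in\mathcal F,\ 0\le a\le1. \tag{5}$$
After a translation, (5) covers a linear $T$ and any collection of convex spaces with a common point. It also covers sparsity classes and the estimation of norms. Estimators may be randomized, since Jensen's inequality removes the randomization without increasing the risk.

2.1. *The entropy modulus.* Let $P_f$ be the law of $Y$. For a finitely supported prior $\mu$, let $P_\mu=\int P_f\,d\mu$. For two sets of functions put
$$K(\mathcal A,\mathcal B)=\inf\{\mathrm{KL}(P_\nu\,\|\,P_\mu):\ \mu\text{ on }\mathcal A,\ \nu\text{ on }\mathcal B\},$$
with $\inf\varnothing=\infty$. For two points this is $n\|g-f\|_2^2/2$. Define the entropy modulus by
$$\omega_n(\varepsilon,\mathcal F,\mathcal G)=\sup\Big\{u-v:\ K\big(\{f\in\mathcal F:|Tf-m|\le v\},\{g\in\mathcal G:|Tg-m|\ge u\}\big)\le\frac{n\varepsilon^2}2\Big\}, \tag{6}$$
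the supremum being over $m\in\mathbb B$ and $u,v\ge0$. Point masses show that $\omega_n\ge\omega_+$.

The proofs use the following smoothing operation. Let $\xi\sim P_0$ be independent of $Y$, and for $0<a<1$ set
$$S_a\psi(y)=E\psi\big(ay+\sqrt{1-a^2}\,\xi\big).$$
If $Y\sim P_f$, then $aY+\sqrt{1-a^2}\,\xi\sim P_{af}$, so $E_fS_a\psi=E_{af}\psi$. As a function of the noise in $Y$, $S_a\psi$ is the Ornstein–Uhlenbeck operator applied to $\psi(af+\cdot)$. Nelson's hypercontractive inequality [17] therefore gives
$$\|S_a\psi\|_{L_p(P_f)}\le\|\psi\|_{L_{p_0}(P_{af})},\qquad p=1+(p_0-1)/a^2,\quad p_0>1. \tag{7}$$
Borell's reverse inequality [3], with exponents $0$ and $1-a^2$, gives for every test $0\le\phi\le1$
$$E_f\ln S_a\phi\ge\frac{\ln E_{af}\phi^{1-a^2}}{1-a^2}\ge\frac{\ln E_{af}\phi}{1-a^2}. \tag{8}$$
We also use the variational inequality $\mathrm{KL}(Q\|P)\ge E_Q\psi-\ln E_Pe^\psi$.

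By (5), $\omega_+(D\varepsilon,\mathcal F,\mathcal G)\le D\omega_+(\varepsilon,\mathcal F,\mathcal G)$ for $D\ge1$. The entropy modulus has the same property.

LEMMA 1. *For $0<a<1$, $K(a\mathcal A,a\mathcal B)\le a^2K(\mathcal A,\mathcal B)$. Consequently,*
$$\omega_n(D\varepsilon,\mathcal F,\mathcal G)\le D\,\omega_n(\varepsilon,\mathcal F,\mathcal G),\qquad D\ge1. \tag{9}$$

PROOF. It suffices to consider finite sets. The divergence $\mathrm{KL}(P_\nu\|P_\mu)$ is the supremum over bounded $\psi$ of $E_\nu\psi-E_\mu e^\psi+1$. This expression is affine in $(\mu,\nu)$ and concave in $\psi$. The minimax theorem and $\ln x\le x-1$ give the inequality $\le$ in
$$K(\mathcal A,\mathcal B)=\sup_\psi\Big\{\min_{g\in\mathcal B}E_g\psi-\max_{f\in\mathcal A}\ln E_fe^\psi\Big\}, \tag{10}$$
and the variational inequality gives the reverse.

Apply (7) to $e^{\psi/p_0}$, use $e^{S_a\psi/p_0}\le S_ae^{\psi/p_0}$, and let $p_0\to\infty$. For $\psi'=a^{-2}S_a\psi$ this yields $\ln E_fe^{\psi'}\le a^{-2}\ln E_{af}e^\psi$. Also $E_g\psi'=a^{-2}E_{ag}\psi$, so the first claim follows from (10). For (9), multiply the two sets in (6), together with $m,u,v$, by $1/D$. □

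The next lemma is a nonasymptotic form of Stein's lemma for arbitrary composite hypotheses. Part (i) uses the method of Liu, van Handel and Verdú [16]. Part (ii) starts from the classical reduction of composite tests to mixtures [13].

LEMMA 2. *Let $0<a,\alpha,\beta<1$.*

(i) *If a test satisfies $E_{af}\phi\le\alpha$ for $f\in\mathcal A$ and $E_{ag}\phi\ge\beta$ for $g\in\mathcal B$, then*
$$K(\mathcal A,\mathcal B)\ge\ln\frac1\alpha-\frac1{1-a^2}\ln\frac1\beta .$$

(ii) *If $K(a\mathcal A,a\mathcal B)>\ln\frac1\alpha+\frac2{1-a^2}\ln\frac2\beta$, then some test satisfies $E_f\phi\le\alpha$ on $\mathcal A$ and $E_g(1-\phi)\le\beta$ on $\mathcal B$.*

PROOF. For (i), take $\psi=\ln S_a\phi$ in the variational inequality and use (8).

For (ii), suppose there is no such test. Tests form a weak-star compact subset of $L_\infty(P_0)$, so finitely many of the constraints are already incompatible. By the minimax theorem there are priors $\mu,\nu$ such that no test has both $E_\mu\phi\le\alpha$ and $E_\nu(1-\phi)\le\beta$.

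Write $p_f,p_\mu$ for densities with respect to $P_0$, and let $H=\{p_\nu\le p_\mu/\alpha\}$. Since $P_\mu(H^c)\le\alpha$, we must have $P_\nu(H)>\beta$. The set of $g$ with $P_g(H)\ge\beta/2$ thus has $\nu$-measure at least $\beta/2$. Let $\nu'$ be $\nu$ conditioned on this set. Then
$$\sum_g\nu'(g)\,p_g1_H\le\frac2{\alpha\beta}\,p_\mu .$$
Pass from $Y$ to $Y'=aY+\sqrt{1-a^2}\,\xi$, and put $v_g(Y')=P_g(Y\in H\mid Y')$. The last inequality becomes
$$\sum_g\nu'(g)\,v_g\,p_{ag}\le\frac2{\alpha\beta}\sum_f\mu(f)\,p_{af}.$$
The noises in $Y$ and $Y'$ are exchangeable, so $v_g$ is again an Ornstein–Uhlenbeck average. Hence (8) gives $E_{ag}\ln v_g\ge(1-a^2)^{-1}\ln P_g(H)$. By the log-sum inequality,
$$K(a\mathcal A,a\mathcal B)\le\ln\frac2{\alpha\beta}-\sum_g\nu'(g)E_{ag}\ln v_g\le\ln\frac1\alpha+\frac2{1-a^2}\ln\frac2\beta,$$
a contradiction. □

2.2. *The lower bound.* The following bound has leading constant one.

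THEOREM 1. *Let $\ln\gamma>64$ and $s>0$. If $\rho(\hat T,\mathcal F)\le s/\gamma$ and $\rho(\hat T,\mathcal G)\le s$, then*
$$s\ge\big(1-4(\ln\gamma)^{-1/3}\big)\,\omega_n\bigg(2\sqrt{\frac{\ln\gamma}n},\mathcal F,\mathcal G\bigg).$$

PROOF. Put $\delta=(\ln\gamma)^{-1/3}$ and $a^2=1-\delta$. Let $\mathcal A,\mathcal B$ be the two sets in (6), and suppose that $a(u-v)\ge(1+2\delta)s$. Consider
$$\phi=1(|\hat T-am|>av+\delta s).$$
By Chebyshev's inequality, $E_{af}\phi\le(\delta\gamma)^{-2}$ on $\mathcal A$ and $E_{ag}\phi\ge1-(1+\delta)^{-2}\ge\delta/2$ on $\mathcal B$. Lemma 2(i) and $\ln(2/\delta)<1/\delta$ give
$$K(\mathcal A,\mathcal B)\ge2\ln(\delta\gamma)-\delta^{-1}\ln(2/\delta)>(2-3\delta)\ln\gamma .$$
Therefore the modulus at $2\sqrt{(1-3\delta/2)\ln\gamma/n}$ is at most $(1+2\delta)s/a$. The theorem follows from (9), since $a\sqrt{1-3\delta/2}\,/(1+2\delta)\ge1-4\delta$. □

For a collection with targets $r$, let $\mathcal G_s$ be the union of the spaces with $r_\lambda\le s$. Define
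$$\Omega_n(r,M)=\sup_{s\ge Mt,\ \mathcal G_t\neq\varnothing}\frac1s\,\omega_n\bigg(2\sqrt{\frac{\ln(s/t)}n},\mathcal G_t,\mathcal G_s\bigg),$$
$$L_n(r,M)=\sup_{s>0}\ \inf_{\hat T}\ \sup_{\lambda:\,s\le r_\lambda\le Ms}\frac{\rho(\hat T,\mathcal F_\lambda)}{r_\lambda}.$$
The local term $L_n$ concerns only spaces whose targets are within a factor $M$ of one another. By Theorem 1, for $\ln M>64$ and every $M'\ge1$,
$$A_n(r)\ge\max\big\{L_n(r,M'),\ (1-4(\ln M)^{-1/3})\,\Omega_n(r,M)\big\}. \tag{11}$$

2.3. *Construction of a sharp adaptive procedure.* As in Lepski's method [14] and the aggregation scheme of Juditsky and Nemirovski [10], pilot estimators are checked by tests. Sharp constants add a difficulty: both the tests and the final estimator need almost all of the data, so they cannot be made independent by splitting. Two randomizations are used instead, one of the test threshold and one of the grouping of the spaces.

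Fix $M\ge2$ and three tuning constants: $a\in[2^{-1/2},1)$, $h>0$ and an integer $w\ge1$. Put
$$p=1+a^{-2},\qquad c=(1-a^2)^2 .$$
Let $J$ be the least positive integer for which $\theta=J/(J+1)$ satisfies $\theta p>2$, and set $M'=a^{-(J+1)w-1}$. Suppose that
$$L_n(r,M')<1,\qquad\Omega_n(r,M)<1. \tag{12}$$
In the rest of this section, $C$ depends only on $a$, $h$ and $M$. In particular it does not depend on $w$.

The processes $aY+\sqrt{1-a^2}\,\xi$ and $\sqrt{1-a^2}\,Y-a\xi$ are independent, with drifts $af$ and $\sqrt{1-a^2}\,f$. We may estimate $T(af)$ and divide by $a$. At the cost of a factor $1/a$ in $\rho$, we therefore assume that two independent observations are available,
$$Y\sim P_f,\qquad Y^\circ\sim P_{a_0f},\qquad a_0=\sqrt{1-a^2}/a\le1 .$$

*Local estimators.* Let $\Gamma=\{a^k:k\in\mathbb Z\}$. The *level* of $\mathcal F_\lambda$ is the least point of $\Gamma$ not below $r_\lambda$. The set $\Gamma_0$ of levels that occur is bounded away from zero.

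For $s\in\Gamma$, (12) provides an estimator meeting the targets of all spaces with level in $(a^{(J+1)w}s,s]$. Apply $a^{-1}S_a$ to it and call the result $\hat T_s$. If there are no such spaces, put $\hat T_s=0$. By (7), on each of these spaces,
$$(E_f|\hat T_s-Tf|^p)^{1/p}\le r_\lambda/a. \tag{13}$$
For $t\in\Gamma_0$, let the pilot $m_t$ be $\hat T_t(Y^\circ)/a_0$, rounded by at most $t$ to a fixed countable dense subset of $\mathbb B$. Then $E_f|m_t-Tf|^p\le Ct^p$ on the spaces of level $t$. Because of the rounding, only countably many tests are needed below.

*Tests.* For $k>0$ let
$$D_k=2(1-a)+a^{-2}\Big(\frac p2+\frac k{1-a^2}\Big)^{1/2}.$$
Note that $D_c\to1$ as $a\to1$. Given $t\in\Gamma_0$, $s\in\Gamma$ with $s\ge Mt$, and a value $m$ of the pilot, set
$$\mathcal A=\{f\in\mathcal G_t:|Tf-m|\le(1-a)s\},\qquad \mathcal B_k=\{g\in\mathcal G_s:|Tg-m|\ge D_ks\}.$$
Put $\kappa=p+2k/(1-a^2)$. By (9) and (12),
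$$\omega_n\big(\sqrt{2\kappa\ln(s/t)/n},\mathcal G_t,\mathcal G_s\big)\le s\sqrt{\kappa/2}<a^2\{D_k-(1-a)\}s .$$
Hence $K(a^2\mathcal A,a^2\mathcal B_k)>\kappa\ln(s/t)$. Lemma 2(ii) gives a test of $a\mathcal A$ against $a\mathcal B_k$ with errors at most $(t/s)^p$ and $2(t/s)^k$. If the latter bound is at least one, take the test to be zero.

Let $\phi_{t,s,m}$ be the maximum of the tests for $k=c$ and $k=pJ$, and put
$$\psi_{t,s}=\Phi^{-1}\big(S_a\phi_{t,s,m_t}(Y)\big),$$
where $\Phi$ is the standard normal distribution function. Draw a single threshold $\zeta$ uniformly from $[0,h]$, and say that $(t,s)$ is *accepted* if $\psi_{t,s}\le\zeta$. Conditionally on $m_t=m$, Markov's inequality gives
$$P_f((t,s)\text{ is not accepted})\le4(t/s)^p,\qquad f\in\mathcal A, \tag{14}$$
$$P_g((t,s)\text{ is accepted})\le\frac{2(t/s)^k}{\Phi(-h)},\qquad g\in\mathcal B_k,\ k\in\{c,pJ\}. \tag{15}$$

*The estimator.* The procedure has three steps.

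1. Let $\hat s$ be the least $s\in\Gamma$ for which some $t\in\Gamma_0$, $t\le s/M$, has $(t,s')$ accepted for all $s'\ge s$ in $\Gamma$. Let $\hat t$ be the least such $t$, and put $\tilde T=m_{\hat t}$.
2. Draw $U$ uniformly from $\{0,\dots,w-1\}$ and put $s_j=a^{-jw-U}$ for $j\in\mathbb Z$. Define $\hat\jmath$ by $s_{\hat\jmath-1}<\hat s\le s_{\hat\jmath}$.
3. Put $\hat T^*=\hat T_{s_{\hat\jmath}}(Y)$ if this lies within distance $s_{\hat\jmath}$ of $\tilde T$. Otherwise put $\hat T^*=\tilde T$.

The variables $Y,Y^\circ,\zeta,U$ are independent. Lemma 3 shows that $\hat s$ is finite almost surely.

2.4. *Sharpness of the procedure.* The following theorem is the main result. With (11), it determines $A_n(r)$ up to a factor arbitrarily close to one.

THEOREM 2. *For every $\eta>0$ and $M\ge2$ there is an $M'$, depending only on $\eta$ and $M$, such that*
$$A_n(r)\le(1+\eta)\max\{L_n(r,M'),\ \Omega_n(r,M)\}$$
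*for every $n$, every $T$ and collection satisfying* (5)*, and all targets $r$.*

The proof rests on the following properties of the first step.

LEMMA 3. *Let $f$ belong to a space of level $\tau$. For all $x>0$,*
$$P(\hat s>x)\le C(\tau/x)^p,\qquad P(|\tilde T-Tf|>x)\le C(\tau/x)^{\theta p}. \tag{16}$$
*For $u>0$, $s\in\Gamma$ with $s\ge\max(u,\tau)$, and $k\in\{c,pJ\}$,*
$$P(\hat s\le u,\ |\tilde T-Tf|\ge D_ks)\le C(u/s)^k. \tag{17}$$

PROOF. Let $s\in\Gamma$ with $s\ge M\tau$. If $\hat s>s$, then $(\tau,s')$ is not accepted for some $s'\ge s$. By (14),
$$P(\hat s>s)\le P(|m_\tau-Tf|>(1-a)s)+\sum_{s'\ge s}4(\tau/s')^p\le C(\tau/s)^p .$$
This gives the first bound in (16).

On the event in (17), some $t\le u/M$ has $|m_t-Tf|\ge D_ks$ and $(t,s)$ accepted. Since $f\in\mathcal G_s$, summing (15) over these $t$ gives (17).

Finally, for $s\in\Gamma$ with $s\ge\tau$, take $u=\tau(s/\tau)^\theta$ and $k=pJ$. Both $P(\hat s>u)$ and the right side of (17) are then at most $C(\tau/s)^{\theta p}$. This gives the second bound in (16). □

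PROOF OF THEOREM 2. Multiplying $r$ by a constant divides $A_n$, $L_n$ and $\Omega_n$ by that constant. It is therefore enough to choose $a,h,w$ so that (12) implies $A_n(r)\le1+\eta$.

Let $f$ belong to a space $\mathcal F_\lambda$ of level $\tau$, and define $j=j(U)$ by $s_{j-1}<\tau\le s_j$. Put
$$X=|\hat T^*-Tf|/\tau,\qquad X_i=|\hat T_{s_i}(Y)-Tf|/\tau .$$
By (13), given $U$ we have $\|X_i\|_p\le1/a$ for $j\le i\le j+J$.

*Step* 1. We first bound the tail of $X$. In all cases $|\hat T^*-\tilde T|\le s_{\hat\jmath}$. If $\hat\jmath<j$, then $s_{\hat\jmath}\le\tau$. If $\hat\jmath>j+J$, then $\hat s/\tau>a^{-Jw}$, so
$$s_{\hat\jmath}/\tau\le a^{-w}\hat s/\tau\le(\hat s/\tau)^{1/\theta}.$$
It follows that
$$X\le\frac{|\tilde T-Tf|}\tau+1+\sum_{i=j}^{j+J}X_i+(\hat s/\tau)^{1/\theta}.$$
By (16), $P(X>x)\le Cx^{-\theta p}$. Hence, for every event $H$,
$$EX^21_H\le C\,P(H)^{1-2/(\theta p)}. \tag{18}$$

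*Step* 2. Let $V=a^{-\sqrt w}$ and $F=\{\hat s\le s_{j-1}\}$. Let $G$ be the event on which the following three conditions hold:

- $Vs_{j-1}\le\tau\le s_j/V$;
- $\hat s\le s_j$ and $|\tilde T-Tf|\le s_j/2$;
- if $F$ occurs, then $|\tilde T-Tf|<D_c\tau$.

The first fails with probability at most $3/\sqrt w$. Since $U$ is independent of $(\hat s,\tilde T)$, (16) and (17) give
$$P(G^c)\le3/\sqrt w+CV^{-c}. \tag{19}$$

On $G\cap F$ we have $X\le D_c+1/V$. On $G\cap F^c$ we have $\hat\jmath=j$. In that case either $\hat T^*=\hat T_{s_j}$, or $\hat T^*=\tilde T$ and $|\hat T_{s_j}-Tf|>s_j/2\ge|\tilde T-Tf|$. Either way $X\le X_j$. Thus
$$EX^21_G\le(D_c+1/V)^2P(F)+EX_j^21_{F^c}. \tag{20}$$

*Step* 3. It remains to show that $F$ is nearly independent of $X_j$. Condition on $U$ and $Y^\circ$. Then $F=\{\Psi(Y)\le\zeta\}$, where
$$\Psi=\min_{t\le s_{j-1}/M}\ \sup_{s\ge s_{j-1}}\psi_{t,s}$$
and an empty minimum is $+\infty$. By the Neyman–Pearson lemma for a Gaussian shift, adding a drift $g$ to $Y$ changes each $\psi_{t,s}$ by at most $a\sqrt{n/(1-a^2)}\,\|g\|_2$, and leaves infinite values unchanged. The same is then true of $\Psi$.

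The conditional probability $\pi(Y)$ of $F^c$ given $Y$ is $\Psi/h$ truncated to $[0,1]$. The Gaussian Poincaré inequality gives
$$\operatorname{Var}\pi\le\frac1{h^2(1-a^2)} .$$
Since $|\pi-E\pi|\le1$ and $p/(p-2)\ge2$, Hölder's inequality yields
$$EX_j^2\pi\le EX_j^2\,E\pi+\|X_j\|_p^2\,\|\pi-E\pi\|_{p/(p-2)}\le a^{-2}E\pi+a^{-2}\{h^2(1-a^2)\}^{-(p-2)/p}.$$

Remove the conditioning and combine this with (18) and (20). As $D_c\ge1/a$,
$$EX^2\le(D_c+1/V)^2+a^{-2}\{h^2(1-a^2)\}^{-(p-2)/p}+C\,P(G^c)^{1-2/(\theta p)}.$$
The initial splitting and the bound $\tau\le r_\lambda/a$ together cost a factor $a^{-2}$ in $\rho$. Choose $a$ close to one, then $h$ large, and finally, using (19), $w$ large. These choices depend only on $\eta$ and $M$, and they give $A_n(r)\le1+\eta$. □

REMARK. The local term cannot be dropped, because for a single space it is the minimax risk divided by the target. No closed form for it is claimed. However,
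$$L_n(r,M')\le M'\sup_s\frac{\rho_n(\mathcal G_s)}s . \tag{21}$$
Thus the modulus alone gives the constant whenever the targets are uniformly of larger order than the minimax risks of the sets $\mathcal G_s$. The value of $M'$ produced by the proof is very large, so the theorem is a first-order result rather than a practical bound.

For separated targets the answer involves only the modulus and ordinary minimax risks. We use the elementary inequality
$$\ln(\gamma y)\le y^2\ln\gamma,\qquad\gamma\ge2,\ y\ge1. \tag{22}$$

COROLLARY 1. *Let $\mathcal F_1,\mathcal F_2,\dots$ be a finite or infinite sequence of spaces with $r_{j+1}\ge\gamma r_j$. As $\gamma\to\infty$, uniformly in everything else,*
$$A_n(r)=(1+o(1))\max\bigg\{\sup_j\frac{\rho_n(\mathcal G_{r_j})}{r_j},\ \sup_{i<j}\frac1{r_j}\,\omega_n\bigg(2\sqrt{\frac{\ln(r_j/r_i)}n},\mathcal G_{r_i},\mathcal G_{r_j}\bigg)\bigg\}.$$

PROOF. Call the maximum $Q$. The lower bound follows from Theorem 1 and the definition of $A_n$.

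For the upper bound, fix $\eta$ and a large $M$, and let $\gamma>\max(2,M')$. Then $L_n(r,M')\le Q$. Given $s\ge Mt$, let $r_i\le t$ and $r_j\le s$ be the largest such targets. If $i<j$, then (9) and (22) bound the corresponding term of $\Omega_n$ by $Q$. If $i=j$, Theorem 1 applied to a nearly minimax estimator on $\mathcal G_{r_j}$ bounds it by $Q/(1-4(\ln M)^{-1/3})$. Now use Theorem 2. □

**3. Adaptation over convex parameter spaces.** In this section $T$ is a real linear functional and the spaces are convex and contain $0$. Suppose that the collection is a union of $N$ nested subcollections, and put $\ell=\sqrt{\ln(2N)}$. Thus $N=1$ for any nested collection, finite or not, and $N$ never exceeds the number of spaces. Define
$$b_n(r)=\sup_{r_\mu\le r_\lambda}\frac1{r_\lambda}\,\omega_+\Big(\frac\ell{\sqrt n},\mathcal F_\mu,\mathcal F_\lambda\Big).$$

THEOREM 3. *For every $0<\eta<1$ there is a constant $C_\eta$, depending only on $\eta$, such that whenever $b_n(r)<\infty$,*
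$$(1-\eta)B_n(r)-C_\eta b_n(r)\le A_n(r)\le(1+\eta)B_n(r)+C_\eta b_n(r),$$
*where $B_n(r)$ is given by* (4)*. In particular, $A_n(r)/B_n(r)\to1$ whenever $b_n(r)/B_n(r)\to0$.*

The spaces, the functional and $N$ may all depend on $n$. No symmetry or rescaling structure is assumed, and the conditions C1–C4 of [6] are not needed.

The next lemma connects the two moduli. Bounds of the type (24) are due to Cai and Low [5]. The combination of pairwise affine statistics used in the proof follows Juditsky and Nemirovski [9].

LEMMA 4. *Let each of $\mathcal F$ and $\mathcal G$ be a union of at most $N$ convex sets containing $0$. Then, with an absolute constant $C$,*
$$\omega_+(\varepsilon,\mathcal F,\mathcal G)\le\omega_n(\varepsilon,\mathcal F,\mathcal G)\le\omega_+(\varepsilon+3\ell/\sqrt n,\mathcal F,\mathcal G), \tag{23}$$
$$\rho_n(\mathcal G)\le C\,\omega_+(\ell/\sqrt n,\mathcal G,\mathcal G). \tag{24}$$

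PROOF. Let $u-v$ exceed the right side of (23), and put $\Delta=\sqrt n\,\varepsilon+3\ell$. The two sets in (6) are unions of at most $N$ convex sets $\mathcal A_i$ and at most $2N$ convex sets $\mathcal B_j$. Each $\mathcal A_i$ is at distance at least $\Delta/\sqrt n$ from each $\mathcal B_j$. Separating hyperplanes give affine statistics $Z_{ij}$ of variance one, with mean at most $0$ on $\mathcal A_i$ and at least $\Delta$ on $\mathcal B_j$.

Put $z=\Delta-\sqrt{2\ln N}$ and $\psi=z\min_i\max_jZ_{ij}$. For $f\in\mathcal A_i$ and $g\in\mathcal B_j$,
$$E_fe^\psi\le2Ne^{z^2/2},\qquad E_g\psi\ge zE_g\min_iZ_{ij}\ge z^2 .$$
Hence $K\ge z^2/2-\ell^2>n\varepsilon^2/2$, which proves (23).

For (24), write $\mathcal G=\bigcup_i\mathcal H_i$ with $\mathcal H_i$ convex, and let $\omega=\omega_+(\ell/\sqrt n,\mathcal G,\mathcal G)$ be finite. On $\mathcal G$,
$$Tg-Tf\le\omega+\omega\sqrt n\,\|g-f\|_2/\ell .$$
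By the separation theorem there is a function $e_{ij}$ of norm at most $\omega\sqrt n/\ell$ such that $Tg-Tf\le\omega+\langle e_{ij},g-f\rangle$ for $f\in\mathcal H_i$ and $g\in\mathcal H_j$. Adding a suitable constant to $\int e_{ij}\,dY$ gives an estimator $\hat T_{ij}$ with standard deviation at most $\omega/\ell$. Its bias is at most $0$ on $\mathcal H_i$ and at least $-\omega$ on $\mathcal H_j$.

Let $\hat T=\min_i\max_j\hat T_{ij}$. Since $\min_i\hat T_{ik}\le\hat T\le\max_j\hat T_{kj}$, its error on $\mathcal H_k$ is at most $\omega$ plus the largest absolute value of $2N$ centered normal variables with standard deviation at most $\omega/\ell$. This proves (24). □

PROOF OF THEOREM 3. Choose $M$ with $4(\ln M)^{-1/3}\le\eta$. By Theorem 1, the terms of (4) with $r_\lambda\ge Mr_\mu$ are at most $A_n(r)/(1-\eta)$. The other terms are at most $C_\eta b_n(r)$. This gives the lower bound.

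For the upper bound, use Theorem 2 with $M=2$. Each $\mathcal G_s$ is a union of at most $N$ convex sets, so (21) and (24) give $L_n(r,M')\le C_\eta b_n(r)$. By (23), $\Omega_n(r,2)$ is at most the supremum of
$$\frac1s\,\omega_+\bigg(\frac{2\sqrt{\ln(s/t)}+3\ell}{\sqrt n},\mathcal F_\mu,\mathcal F_\lambda\bigg),\qquad r_\mu\le t\le s/2,\quad r_\lambda\le s. \tag{25}$$
Put $x=\max(r_\lambda,r_\mu)$, $\gamma=x/r_\mu$ and $y=s/x$, so that $s/t\le\gamma y$.

If $\ln\gamma\ge\ell^2/\eta^2$, then $x=r_\lambda$. By (22), the numerator in (25) is at most $(1+2\eta)\,2y\sqrt{\ln\gamma}$. Hence (25) is at most $(1+2\eta)B_n(r)$.

Otherwise the numerator is at most $C_\eta y\ell$, and (25) is at most $C_\eta b_n(r)$. Replacing $\eta$ by $\eta/5$ completes the proof. □

For two convex spaces, Corollary 1 and (23) give a formula with no remainder. The infimum of the $s$ for which some estimator has $\rho(\hat T,\mathcal F_1)\le s/\gamma$ and $\rho(\hat T,\mathcal F_2)\le s$ is
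$$(1+o(1))\max\bigg\{\gamma\rho_n(\mathcal F_1),\ \rho_n(\mathcal F_1\cup\mathcal F_2),\ \omega_+\bigg(2\sqrt{\frac{\ln\gamma}n},\mathcal F_1,\mathcal F_2\bigg)\bigg\} \tag{26}$$
as $\gamma\to\infty$. This is the exact counterpart of equation (33) in [6]. It applies in each of the three cases identified there, in which adaptation is free, costs a logarithm or costs a power of $n$.

**4. Examples.** In the first example the local term decides the answer, and in the second the between-class modulus does. In the third the entropy modulus is needed.

EXAMPLE 1. Let $d=1$, $Tf=f(0)$ and $1\ge\alpha_1>\dots>\alpha_k>0$. Let $\mathcal F_j$ consist of the decreasing functions with $|f(x)-f(y)|\le|x-y|^{\alpha_j}$, and put $q_j=2\alpha_j/(2\alpha_j+1)$. These spaces are nested, and $\rho_n(\mathcal F_j)$ is of order $n^{-q_j/2}$; see [6].

Suppose that $f\in\mathcal F_i$, $g$ is decreasing and $|g(0)-f(0)|=u$. Then $|g(x)-f(x)|\ge u-|x|^{\alpha_i}$ on one side of the origin. Hence $\omega_+(\varepsilon,\mathcal F_i,\mathcal F_j)=O(\varepsilon^{q_i})$.

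Take $r_j=\rho_n(\mathcal F_j)$. By (23), the modulus terms in Corollary 1 tend to zero, so $A_n(r)\to1$. A single estimator therefore attains asymptotically the exact minimax risk on each of these spaces.

EXAMPLE 2. Let $\beta\in[\beta_0,1]^d$ with $\beta_0>0$, and write $|x|_\beta=\sum_i|x_i|^{\beta_i}$. Consider $Tf=f(0)$ over the anisotropic Hölder classes
$$\mathcal F_\beta=\{f:|f(x)-f(x')|\le|x-x'|_\beta\}.$$
Adaptive rates for such scales were found by Klutchnikoff [12], and constants under sup-norm loss were studied by Bertin [1]. The pointwise constant below appears to be new for $d\ge2$.

For $I\subset\{1,\dots,d\}$, let $\beta^I$ agree with $\beta$ on $I$ and equal $1$ elsewhere. Put
$$\sigma_I=\sum_{i\in I}\frac1{\beta_i},\qquad\sigma=\sum_{i=1}^d\frac1{\beta_i},\qquad q(\beta)=\frac2{2+\sigma},\qquad v(\beta)=\frac{2^{d+1}\prod_i\Gamma(1+1/\beta_i)}{\Gamma(3+\sigma)},$$
where $\Gamma(\cdot)$ is the gamma function. Define
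$$c(\beta)=\max_I\bigg\{\frac{2^{1+\sigma_I}\,\big(q(\beta^I)-q(\beta)\big)}{v(\beta)}\bigg\}^{q(\beta)/2}. \tag{27}$$

THEOREM 4. *There are estimators satisfying, uniformly in $\beta\in[\beta_0,1]^d$,*
$$\rho(\hat T_n,\mathcal F_\beta)\le(c(\beta)+o(1))\Big(\frac{\ln n}n\Big)^{q(\beta)/2}.$$
*Conversely, if $\rho(\hat T_n,\mathcal F_\beta)\le n^{-q(\beta)/2+o(1)}$ for each $\beta$, then for every $\beta$*
$$\liminf_{n\to\infty}\Big(\frac n{\ln n}\Big)^{q(\beta)/2}\rho(\hat T_n,\mathcal F_\beta)\ge c(\beta).$$

The term $I=\varnothing$ in (27) corresponds to perturbing the zero function. For $d=1$ it is the only nonzero term, as in [15]. In higher dimensions it need not be the largest. For $\beta=(\frac12,\frac12)$, the quantity $2^{\sigma_I}(q(\beta^I)-q(\beta))$ equals $1/6$ for $I=\varnothing$ and $4/15$ for $I=\{1\}$.

Write $q=q(\beta)$ and $v=v(\beta)$, and let $q',\sigma'$ refer to a second index $\beta'$.

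LEMMA 5. (i) *For every $I$, $\omega_+(\varepsilon,\mathcal F_{\beta^I},\mathcal F_\beta)\ge(2^{\sigma_I}\varepsilon^2/v)^{q/2}$.*

(ii) *For $\varepsilon\le1$, $\omega_+(\varepsilon,\mathcal F_{\beta'},\mathcal F_\beta)\le C\varepsilon^{\min(q,q')}$, where $C$ depends only on $d$ and $\beta_0$.*

(iii) *Fix $\delta>0$ and $0<\vartheta\le\delta\beta_0^2/(2d)$, and let $I=\{i:\beta_i'\le\beta_i+\vartheta\}$. As $\varepsilon\to0$, uniformly over pairs with $q'-q>\delta$,*
$$\omega_+(\varepsilon,\mathcal F_{\beta'},\mathcal F_\beta)\le(1+o(1))(2^{\sigma_I}\varepsilon^2/v)^{q/2}.$$

PROOF. Write $x=(y,z)$, where $y$ contains the coordinates in $I$, and let
$$k(x)=(u-2|y|_\beta-|z|_\beta)_+ .$$
Dirichlet's integral gives $\int_{\mathbb R^d}k^2=2^{-\sigma_I}v\,u^{2+\sigma}$. For (i), take $f=|y|_\beta\in\mathcal F_{\beta^I}$ and $g=\max(u-|x|_\beta,|y|_\beta)\in\mathcal F_\beta$. Then $g-f=k$.

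For the upper bounds, let $f\in\mathcal F_{\beta'}$, $g\in\mathcal F_\beta$ and $\varphi=g-f$, with $\|\varphi\|_2\le\varepsilon$. By symmetry assume $\varphi(0)=u>0$. For any $I$ and any $x=(y,z)$, $x'=(y',z')$,
$$g(x)+g(x')-g(y,z')\ge g(0)-|x|_\beta-|y|_\beta-|y'|_\beta,$$
$$f(x)+f(x')-f(y,z')\le f(0)+|x'|_{\beta'}+|z|_{\beta'}+|z'|_{\beta'}.$$
Therefore
$$\varphi(x)+\varphi(x')-\varphi(y,z')\ge u-2|y|_\beta-|z|_\beta-\big\{|z|_{\beta'}+|y'|_\beta+2|x'|_{\beta'}\big\}. \tag{28}$$

For (ii), take $I=\{i:\beta'_i\le\beta_i\}$ and $u_1=\min(u,1)/(12d)$. Draw $x$ and $x'$ independently and uniformly from the centered boxes with half-sides $u_1^{1/\beta_i}$ and $u_1^{1/\beta_i'}$. The right side of (28) is then at least $u/2$. Each of $x$, $x'$ and $(y,z')$ has density at most $u_1^{-\max(\sigma,\sigma')}$. Taking expectations and using the Cauchy–Schwarz inequality gives $u/2\le3\varepsilon u_1^{-\max(\sigma,\sigma')/2}$, which proves (ii).

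For (iii), note that $u\to0$ by (ii), and that $\sigma-\sigma'>2\delta$. Put $\vartheta'=2\vartheta/\beta_0^2$. Draw $x$ with density $k/\|k\|_1$, and draw $x'$ independently and uniformly from the centered box with half-sides $u^{1/\beta_i'+\vartheta'}$. By the definition of $I$, the term in braces in (28) is $O(u^{1+\vartheta})$. The right side thus has expectation $(1+o(1))\|k\|_2^2/\|k\|_1$, which is of order $u$.

The density of $x$ has $L_2$ norm $\|k\|_2/\|k\|_1$, which is of order $u^{-\sigma/2}$. Since $1/\beta_i\le1/\beta_i'+\vartheta'$ on $I$, the densities of $x'$ and $(y,z')$ are $O(u^{-\sigma'-d\vartheta'})=O(u^{-\sigma+\delta})$. Their $L_2$ norms are therefore of smaller order. Taking expectations in (28) gives $\|k\|_2\le(1+o(1))\varepsilon$, which is (iii). □

PROOF OF THEOREM 4. For the lower bound, suppose that along a subsequence $\rho(\hat T_n,\mathcal F_\beta)\le c'(\ln n/n)^{q/2}$. Take any $I$ with $q(\beta^I)>q$. Theorem 1 applies to $\mathcal F_{\beta^I}$ and $\mathcal F_\beta$ with
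$$\ln\gamma=\big(\tfrac12+o(1)\big)\big(q(\beta^I)-q\big)\ln n .$$
Lemma 5(i) then gives $c'\ge c(\beta)$.

For the upper bound, restrict $\beta$ to a product grid of mesh $(\ln n)^{-2}$ starting at $\beta_0$, so that $\ell^2=O(\ln\ln n)$. Fix $\kappa>0$ and put
$$r_\beta=(c(\beta)+\kappa)(\ln n/n)^{q/2}.$$
Uniformly over pairs,
$$\ln(r_\beta/r_{\beta'})=\tfrac12(q'-q)\ln(n/\ln n)+O(1).$$
In particular, $r_{\beta'}\le r_\beta$ implies $q'\ge q-O(1/\ln n)$. Lemma 5(ii) now shows that $b_n(r)\to0$. It also shows that, for a small fixed $\delta$, the terms of $B_n(r)$ with $q'-q\le\delta$ are eventually at most one.

For the remaining terms use Lemma 5(iii). Its set $I$ satisfies $q'\le q(\beta^I)+O(\vartheta)$, so these terms are at most $1+O(\vartheta/\delta)+o(1)$. Since $\vartheta$ is arbitrarily small, $\limsup B_n(r)\le1$. Theorem 3 gives $\limsup A_n(r)\le1$.

Finally, rounding an arbitrary $\beta$ down to the grid enlarges $\mathcal F_\beta$ and changes $r_\beta$ by a factor $1+o(1)$, uniformly in $\beta$. Let $\kappa\to0$ sufficiently slowly. □

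EXAMPLE 3. Let $\mathcal F_1=\{0\}$, let $\mathcal F_2$ be a subspace of dimension $k$, and let $Tf=\|f\|_2$. Put $H(x)=\frac12\{x-k\ln(1+x/k)\}$ and define $x_\gamma$ by $H(x_\gamma)=2\ln\gamma$. Let $s$ be the least value for which the risks $s/\gamma$ and $s$ can be attained on $\mathcal F_1$ and $\mathcal F_2$. We show that, as $k,\gamma\to\infty$,
$$ns^2=(1+o(1))\,x_\gamma .$$

Write $\omega_n$ for $\omega_n(2\sqrt{\ln\gamma/n},\mathcal F_1,\mathcal F_2)$. For a prior $\nu$ with $nE\|g\|_2^2=x$, the divergence $\mathrm{KL}(P_\nu\|P_0)$ equals $x/2$ minus the mutual information between $g$ and $Y$. By the capacity formula for the Gaussian channel it is at least $H(x)$, with equality for the centered isotropic Gaussian prior. Hence $n\omega_n^2\le x_\gamma$.

Conversely, take that Gaussian prior with $x=(1-\delta)x_\gamma$, and condition it on $n\|g\|_2^2\ge(1-2\delta)x_\gamma$. This event has probability $\pi\to1$. Since $H$ is convex, the conditioned prior has divergence at most $\{2(1-\delta)\ln\gamma+\ln2\}/\pi$, which is eventually less than $2\ln\gamma$. By lower semicontinuity of mutual information, the strict inequality survives a fine discretization. Thus $n\omega_n^2=(1+o(1))x_\gamma$.

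The square root of the positive part of the unbiased estimator of $\|f\|_2^2$ shows that $n\rho_n^2(\mathcal F_2)=O(\sqrt k)$, whereas $x_\gamma\ge\sqrt{8k\ln\gamma}$. The claim follows from Corollary 1. The between-class modulus gives only $ns^2\ge(4+o(1))\ln\gamma$, which is of the wrong order when $k/\ln\gamma\to\infty$.
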